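\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\Cv}{\mathsf C}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dBL}{d_{\mathrm{BL}}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\clust}{clust}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{assI}{Assumption (I)}
\newtheorem*{assO}{Assumption (O)}
\numberwithin{equation}{section}

\title[Metastates of spherical ferromagnets in random fields]{Spherical ferromagnets in arbitrary i.i.d.\ random fields: Metastates from mean field to short range}
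\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the large-volume behavior of the spherical model with $d$-component spins in an i.i.d.\ random field, for mean-field, nearest-neighbor and long-range interactions in every space dimension. For every non-constant field distribution and every temperature, the critical one included, we either identify the almost sure limit of the Gibbs states or prove chaotic size dependence. An explicit criterion separates the two cases. In the second case we find the cluster points, the Aizenman--Wehr metastate, and the limit law and cluster points of the Newman--Stein metastate. For the mean-field model this removes the third-moment and rank assumptions of Koskinen and K\"ulske, and shows that a second moment is necessary. We also treat fields scaled by a power of the volume. The main tool is a total variation bound, valid on any graph, which decouples the direction of the magnetization from all other modes.

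\medbreak\noindent
\emph{Keywords:} spherical model; random field; metastates; chaotic size dependence; equivalence of ensembles\\
\emph{MSC2020:} Primary 60K35; Secondary 82B44, 82B20, 60G50.
\end{abstract}
\maketitle

\section{Introduction}

A disordered spin system with several phases need not have a thermodynamic limit. For fixed disorder $h$, its Gibbs states $\mu_L^h$ may keep moving between the phases as the size $L$ grows. The coarsest record of this motion is the set $\clust(\mu_L^h)$ of subsequential limits. Metastates attach weights to these limits. The \emph{Aizenman--Wehr metastate} \cite{AW} is the conditional law of the state given $h$, under the limit law of the pair $(h,\mu_L^h)$. The \emph{Newman--Stein metastate} \cite{NS} describes the large-$N$ behavior of
\[
\overline\kappa_N^h=\frac1N\sum_{L=1}^N\delta_{\mu_L^h}.
\]

Most explicit computations of these objects concern mean-field systems, starting with \cite{Ku}. For the mean-field spherical model in a random field, Koskinen \cite{Ko} treated scalar spins with $4+\eps$ moments. Koskinen and K\"ulske \cite{KK} treated spin dimension $d\ge2$. They assume a covariance matrix of full rank, and their Newman--Stein results need a third moment when $d=2$. Following Chatterjee \cite{Ch}, they also consider the field divided by the square root of the volume.

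Less is known for the short-range model of Berlin and Kac \cite{BK}. Pastur \cite{Pas} found its critical temperature in a random field. For scalar spins and Gaussian fields in at least five dimensions, Patrick \cite{Pat} showed by a saddle-point analysis that the projection of the field on the lowest mode selects the phase. That analysis uses convergence in probability over the disorder, and it does not follow one realization along the whole sequence of volumes. In zero field, Lukkarinen \cite{Lu} separated the condensate from the Gaussian modes in Wasserstein distance, and Aru and Korzhenkova \cite{AK} obtained the local limit at all temperatures.

We give one treatment of the mean-field and the lattice models. It recovers the classification of \cite{KK} under conditions on the field that are necessary as well as sufficient.

\subsection{The spherical model with a general dispersion relation}

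Fix a spin dimension $d\ge1$ and a space dimension $D\ge1$. Let $\Lambda_L=\Z^D\cap(-L/2,L/2]^D$ and $n=L^D$. We write $|\cdot|$ for the Euclidean norm on $\R^d$ and for the maximum norm on $\Z^D$ and on the torus $\T^D=(-\pi,\pi]^D$. We write $\|\cdot\|$ for the $\ell^2$ norm of a configuration and for the operator norm, and we set $\widehat w=w/|w|$.

\begin{assI}
The dispersion relation $\lambda:\T^D\setminus\{0\}\to(0,\infty)$ is of one of two kinds. Either $\lambda\equiv1$, and then we set $\alpha=0$. Or $\lambda$ is smooth and even, and for some $\alpha>0$ and all multi-indices $\mathbf i$,
\[
\lambda(k)\ge c|k|^\alpha,\qquad|\partial^{\mathbf i}\lambda(k)|\le C_{\mathbf i}|k|^{\alpha-|\mathbf i|}.
\]
\end{assI}

We allow two boundary conditions. For periodic ones, the modes are $e^{\ii k\cdot x}$ with $k\in\frac{2\pi}L\Lambda_L$. For free (Neumann) ones, the modes are $\prod_i\cos(k_i(x_i-c_L))$ with $k\in\frac\pi L\{0,\dots,L-1\}^D$, where $c_L+\frac12$ is the smallest coordinate in $\Lambda_L$. In the free case $\lambda$ is required to be even in each variable. Let $\Op_L(f)$ be the matrix that annihilates constants and multiplies the mode $k\neq0$ by $f(k)$. It acts on each spin component separately.

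Put $A=\Op_L(\lambda)$. The Gibbs state $\mu_L^h$ has density proportional to $e^{-\beta H}$ with respect to surface measure on $\{\phi\in(\R^d)^{\Lambda_L}:\|\phi\|^2=n\}$, where
\begin{equation}\label{eq:H}
H(\phi)=\tfrac12\ip\phi{A\phi}-\ip h\phi .
\end{equation}
We extend configurations by zero to $\Z^D$. The bounded Lipschitz metric $\dBL$ metrizes weak convergence for the product topology.

For $D=1$ and $\lambda\equiv1$ we have $\ip\phi{A\phi}=n-n^{-1}|\sum_x\phi(x)|^2$ on the sphere. After relabelling the sites, this is the model of \cite{Ko,KK}, which we call the \emph{mean-field model}. The nearest-neighbor model has $\lambda(k)=2\sum_i(1-\cos k_i)$ and $\alpha=2$. Raising this function to the power $\alpha/2<1$ gives long-range ferromagnets.

\subsection{Main result: all fields and all temperatures}

The fields $h(x)\in\R^d$, $x\in\Z^D$, are i.i.d.\ and not a.s.\ constant. Put $S_L=\sum_{x\in\Lambda_L}h(x)$ and
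\[
W_p(z)=\int_{\T^D}\frac{dk}{(2\pi)^D}\,\frac1{(\lambda(k)+z)^p},\qquad z\ge0 .
\]
Then $W_p(0)<\infty$ if and only if $p\alpha<D$. If $\E|h(0)|^2<\infty$, let $\bar h$ be the mean, $\Sigma$ the covariance matrix and $\sigma^2=\tr\Sigma>0$. By monotonicity, exactly one pair $(z_*,r_*)\in[0,\infty)^2$ satisfies
\begin{equation}\label{eq:state}
r_*^2+\frac d\beta W_1(z_*)+\sigma^2W_2(z_*)=1,\qquad z_*r_*=|\bar h| .
\end{equation}
Let $g\in\ell^2(\Z^D)$ have Fourier transform $1/(\lambda+z_*)$, and put $u(x)=\sum_yg(x-y)(h(y)-\bar h)$, a series that converges in $L^2(\P)$. For $\Omega\in\Sph$, the \emph{pure state} $\nu_\Omega$ is the Gaussian field with mean $u(x)+r_*\Omega$ and covariance $\beta^{-1}g(x-y)I_d$.

Compactify $\R^d$ to a closed ball $\overline{\R^d}$ by adding a point $\infty\Omega$ in each direction. Let $\gamma^w$ be the probability measure on $\Sph$ proportional to $e^{\ip w\Omega}d\Omega$, and let $\gamma^{\infty\Omega}=\delta_\Omega$. The \emph{tilted states}
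\[
\overline\nu_w=\int_{\Sph}\gamma^{\beta r_*w}(d\Omega)\,\nu_\Omega
\]
depend continuously on $w\in\overline{\R^d}$, and $\overline\nu_{\infty\Omega}=\nu_\Omega$. If $r_*=0$, all these states are one and the same.

\begin{theorem}\label{thm:main}
Suppose that (I) holds, and let $\beta>0$.
\begin{enumerate}
\item[(a)] If $\E|h(0)|^2<\infty$, then $\dBL(\mu_L^h,\overline\nu_{S_L})\to0$ almost surely.
\item[(b)] If $\E|h(0)|^2=\infty$, then $\mu_L^h$ converges almost surely to the point mass at $\phi\equiv0$.
\end{enumerate}
The sequence $(\mu_L^h)$ almost surely fails to converge if
\begin{equation}\label{eq:criterion}
\E|h(0)|^2<\infty,\qquad\bar h=0,\qquad\frac d\beta W_1(0)+\sigma^2W_2(0)<1 ,
\end{equation}
and it converges almost surely in every other case.
\end{theorem}

Condition \eqref{eq:criterion} forces $D>2\alpha$, which is $D\ge5$ for nearest neighbors, as in the argument of Imry and Ma \cite{IM}. In the mean-field model its last part reads $d/\beta+\sigma^2<1$.

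\subsection{Cluster points and metastates}

We now also allow the field to be scaled by $n^{-\zeta}$ with $\zeta\ge0$. Write
\[
\mu_L=\mu_L^{n^{-\zeta}h},\qquad w_L=n^{-\zeta}S_L,\qquad\overline\kappa_N=\frac1N\sum_{L\le N}\delta_{\mu_L}.
\]
The cases in \cite{KK} are $\zeta=0$ and $\zeta=\frac12$. Put $q_*=\sigma^2W_2(0)$ if $\zeta=0$, and $q_*=0$ if $\zeta>0$.

\begin{assO}
Assumption (I) holds, $\E|h(0)|^2<\infty$, $\bar h=0$, $\zeta>\frac\alpha D-\frac12$, and
\[
r_*^2:=1-\frac d\beta W_1(0)-q_*>0 .
\]
\end{assO}

For $\zeta=0$ this is exactly \eqref{eq:criterion}. For $\zeta>0$ we define $\nu_\Omega$ and $\overline\nu_w$ with this $r_*$, with $z_*=0$ and with $u=0$. The covariance $g$ then exists because $W_1(0)<\infty$.

Let $V$ be the range of $\Sigma$, let $d_0=\dim V\ge1$, and let $V_\infty=\{\infty\Omega:\Omega\in V\cap\Sph\}$. Let $B$ be a Brownian motion with covariance $\Sigma$, independent of $h$. Fix a point $h_0$ in the support of $h(0)$, and let $\mathcal H$ be the closed subgroup of $V$ generated by the support of $h(0)-h_0$. Table~\ref{tab} defines a process $X_t$ in $\overline{\R^d}$ and two sets $E$ and $P$. The set $P$ is taken to be empty unless
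\begin{equation}\label{eq:rec}
\zeta<\tfrac12,\qquad d_0\le2,\qquad Dd_0(1-2\zeta)\le2 .
\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c|c|c}
&$\zeta=0$&$0<\zeta<\frac12$&$\zeta=\frac12$&$\zeta>\frac12$\\\hline
$X_t$&$\infty\widehat B_{t^D}$&$\infty\widehat B_{t^D}$&$t^{-D/2}B_{t^D}$&$0$\\
$E$&$V_\infty$&$V_\infty$&$V\cup V_\infty$&$\{0\}$\\
$P$, if \eqref{eq:rec} holds&$\overline{\bigcup_{L\ge1}(L^Dh_0+\mathcal H)}$&$V$&--&--
\end{tabular}\medskip
\caption{The set $E$ labels the states seen by the metastates. The set $P$ labels mixtures that are cluster points but carry no weight.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:meta}
Suppose that (O) holds.
\begin{enumerate}
\item[(a)] Almost surely, $\clust(\mu_L)=\{\overline\nu_w:w\in E\cup P\}$.
\item[(b)] $(h,\mu_L)\to(h,\overline\nu_{X_1})$ in law. Thus the Aizenman--Wehr metastate is $\int\P(X_1\in dw)\,\delta_{\overline\nu_w}$.
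\item[(c)] $(h,\overline\kappa_N)\to\bigl(h,\int_0^1\delta_{\overline\nu_{X_t}}\,dt\bigr)$ in law.
\item[(d)] Almost surely, $\clust(\overline\kappa_N)=\{\int\eta(dw)\,\delta_{\overline\nu_w}:\eta\in\mathcal M_1(E)\}$.
\end{enumerate}
\end{theorem}

Here $\mathcal M_1$ denotes the set of probability measures. For $\zeta<\frac12$, the direction $\widehat B_1$ in (b) has density proportional to $\ip\Omega{\Sigma^{-1}\Omega}^{-d_0/2}$ on the unit sphere of $V$.

For the mean-field model the theorem covers every $d$, every $\Sigma$ and every $\zeta\ge0$, with two moments only. When $\zeta<\frac12$, it is the rank of $\Sigma$ that decides whether mixtures occur. Part (d) for $\zeta=\frac12$ has no counterpart in \cite{KK}.

On the lattice two things change for unscaled fields. First, mixtures occur if and only if $Dd_0\le2$, so they never occur for nearest neighbors. Second, the Brownian motion runs on the clock $t^D$. For $d=1$, the arcsine weight of \cite{Ko} is therefore replaced by $\int_0^1\one(B_{t^D}>0)\,dt$.

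Scaled fields are treated only under (O). Its restriction on $\zeta$ always admits $\zeta=\frac12$. It admits every $\zeta>0$ in the mean-field model and for nearest neighbors with $D\ge4$. For nearest neighbors with $D=3$ we make no claim about $0<\zeta\le\frac16$.

\subsection{Total variation and overlaps}

Under (O) the approximation holds for the whole configuration. Write $\phi=m+\psi$ with $m=n^{-1}\sum_x\phi(x)$. The pair $(\widehat m,\psi)$ determines $\phi$. Section~\ref{sec:fv} defines a number $r$ and a Gaussian measure $\Gamma$ from the finite-volume data. Let $\mathcal D_L$ be the total variation distance between the law of $(\widehat m,\psi)$ under $\mu_L$ and $\gamma^{\beta rw_L}\otimes\Gamma$.

\begin{theorem}\label{thm:TV}
Suppose that (O) holds. The following statements hold almost surely.
\begin{enumerate}
\item[(a)] $r\to r_*$ and $\mathcal D_L=O\bigl(L^{(\alpha-D)/2}+L^{\alpha-D}|w_L|\bigr)\to0$.
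\item[(b)] In the mean-field model with $\zeta=0$, we have $0<\limsup_L\sqrt{n/\log\log n}\;\mathcal D_L<\infty$.
\item[(c)] Let $\Omega,\Omega'$ be independent with law $\gamma^{\beta r_*w_L}$. The bounded Lipschitz distance between the law of the overlap $n^{-1}\ip\phi{\phi'}$ under $\mu_L\otimes\mu_L$ and the law of $q_*+r_*^2\ip\Omega{\Omega'}$ tends to zero.
\end{enumerate}
\end{theorem}

\medskip
\noindent{\bf Reading guide.}
Sections~\ref{sec:fv} and~\ref{sec:det} concern deterministic fields. We write the Gibbs state as a conditioned Gaussian measure and tune its mass as in Lewis and Wannier \cite{LW}. The same representation is combined with local limit theorems in \cite{AK}, and the separation of the condensate is the theme of \cite{Lu}. Section~\ref{sec:rand} proves Theorem~\ref{thm:main}(a),(b). Section~\ref{sec:meta} proves the remaining statements. There the use of an invariance principle follows \cite{Ku}, and the combination of the support theorem with the Hewitt--Savage law is taken from \cite{KK}. Three auxiliary estimates are in the appendices. Constants $c,C$ may change from line to line.

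\section{Finite-volume Gibbs states as conditioned Gaussian measures}\label{sec:fv}

Until the end of Section~\ref{sec:local}, $\Lambda$ is any set of $n\ge2$ sites, $A$ is any positive semidefinite symmetric matrix that annihilates constants, and $h\in(\R^d)^\Lambda$ is deterministic with sum $S$. Let $\mu$ be the Gibbs state of \eqref{eq:H}. For $z>0$, let $G_z$ equal $(A+z)^{-1}$ on configurations of mean zero and vanish on constants.

Under the probability density proportional to $\exp(-\beta H(\phi)-\beta z\|\phi\|^2/2)$, the variables $m$ and $\psi$ are independent. Their laws are $\mathcal N(b,vI_d)$ and $\Gamma=\mathcal N(a,\Cv)$, where
\[
b=\frac S{nz},\qquad v=\frac1{\beta nz},\qquad a=G_zh,\qquad\Cv=\beta^{-1}G_z .
\]
Traces of $\Cv$ are taken on $(\R^d)^\Lambda$. For every $z$, conditioning on $|m|^2+\|\psi\|^2/n=1$ gives $\mu$. We choose $z$ so that the constraint holds on average:
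\begin{equation}\label{eq:saddle}
r^2+\frac1n\tr\Cv+\frac1n\|a\|^2=1,\qquad r^2:=dv+|b|^2 .
\end{equation}
The left side decreases strictly from $\infty$ to $0$, so $z$ is uniquely determined.

Put $\Delta=\|\psi\|^2/n-(1-r^2)$. Under $\Gamma$ this variable is centered, and we call its variance $s^2$. The constraint reads $|m|^2=r^2-\Delta$. We shall use
\begin{equation}\label{eq:basic}
(ns)^2=2\tr\Cv^2+4\ip a{\Cv a}\le4n\|\Cv\|,\qquad|S|\le nz\le\frac d{\beta r^2}+\frac{|S|}r .
\end{equation}
The first inequality follows from \eqref{eq:saddle}. The other two follow from $|b|\le r\le1$ and $r^2nz=d/\beta+|S||b|$.

\section{Asymptotic analysis for deterministic fields}\label{sec:det}

\subsection{Decoupling in total variation}

\begin{theorem}\label{thm:dec}
Let $\mathcal D$ be the total variation distance between the law of $(\widehat m,\psi)$ under $\mu$ and $\gamma^{\beta rS}\otimes\Gamma$. There is a constant $C$, depending only on $d$, such that
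\[
\mathcal D\le C\Bigl(\frac s{r^2}+\frac{s^2}{vr^2}\Bigr)\le\frac{4C}{r^2}\biggl(\sqrt{\frac{\|G_z\|}{\beta n}}+z\|G_z\|\biggr).
\]
\end{theorem}

\begin{proof}
The second inequality follows from \eqref{eq:basic}. For the first we may assume $s\le3r^2/8$. Write $\gamma=\gamma^{\beta rS}$, and let $\|\cdot\|_1$ be the norm of $L^1(\gamma\otimes\Gamma)$.

Under $\mathcal N(b,vI_d)$, the pair $(|m|^2,\widehat m)$ has density proportional to
\[
f(y,\Omega)=y^{(d-2)/2}\exp\bigl(-|\sqrt y\,\Omega-b|^2/2v\bigr)\one(y>0).
\]
So the law of $(\widehat m,\psi)$ under $\mu$ is proportional to $f(r^2-\Delta,\Omega)\,d\Omega\,\Gamma(d\psi)$. Since $b/v=\beta S$, the measure $f(r^2,\Omega)\,d\Omega$ is proportional to $\gamma$. The law in question therefore has density $F/Z$ with respect to $\gamma\otimes\Gamma$, where $F=f(r^2-\Delta,\Omega)/f(r^2,\Omega)$ and $Z=\|F\|_1$. As $\|F/Z-F\|_1=|1-Z|\le\|F-1\|_1$, it suffices to bound $\|F-1\|_1$.

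Put $\rho=(1-\Delta/r^2)_+^{1/2}$, so that $|\rho-1|\le|\Delta|/r^2$. For $\rho>0$, expanding the square gives
\[
F=\rho^{d-2}e^{-(\rho-1)T}\,e^{-r^2(\rho-1)^2/2v},\qquad
T:=\frac{r(r-\ip b\Omega)}v=\frac{d\,r}{r+|b|}+\beta r\bigl(|S|-\ip S\Omega\bigr).
\]
The first summand of $T$ lies in $[d/2,d]$ and the second is nonnegative. The integral $\int e^{-y(1-\Omega_1)}d\Omega$ is bounded above and below by constant multiples of $(1+y)^{-(d-1)/2}$ for $y\ge0$. Hence
\begin{equation}\label{eq:T}
\gamma\bigl[e^{(1-\rho)T}\bigr]\le C\rho^{-(d-1)/2},\qquad0<\rho\le1 .
\end{equation}

Consider first $\rho\ge\frac12$. There the derivative of $\rho^{d-2}e^{-(\rho-1)T}$ is at most $C(1+T)e^{T/2}$ in absolute value; for $\rho\ge1$ this uses $T\ge d/2$. By \eqref{eq:T} at $\rho=\frac14$, this bound has $\gamma$-mean at most $C$. Thus
\[
\gamma\bigl[|\rho^{d-2}e^{-(\rho-1)T}-1|\bigr]\le C|\Delta|/r^2\qquad\text{on }\{\rho\ge\tfrac12\}.
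\]
Next consider $0<\rho<\frac12$, that is, $\frac34r^2<\Delta<r^2$. Here \eqref{eq:T} gives $\gamma[F]\le C\rho^{(d-3)/2}\le C/\rho$. By Lemma~\ref{lem:ehr}, the density of $\Delta$ on this interval is at most $Cs/r^4$. The contribution to $\|F\|_1$ is therefore at most
\[
\frac{Cs}{r^4}\int_{3r^2/4}^{r^2}(1-y/r^2)^{-1/2}dy=\frac{Cs}{r^2}.
\]
Together these estimates give
\begin{equation}\label{eq:F1}
\|F-F_1\|_1\le\frac{Cs}{r^2},\qquad F_1:=\one(\rho\ge\tfrac12)\,e^{-r^2(\rho-1)^2/2v}.
\end{equation}
Finally, $\|F_1-1\|_1\le\Gamma(\Delta>\frac34r^2)+s^2/(2vr^2)$, and the probability is at most $4s/(3r^2)$.
\end{proof}

\subsection{Local observables in all regimes}\label{sec:local}

Theorem~\ref{thm:dec} is effective when $|m|^2$ fluctuates more than $\Delta$. The opposite case is handled by a local limit theorem. Since every sequence has a subsequence of one of the two kinds, the critical temperature needs no separate argument.

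Consider a sequence of systems $(\Lambda,A,h)$ with $d$ and $\beta$ fixed, and test vectors $t\in(\R^d)^\Lambda$. The relevant conditions are
\begin{equation}\label{eq:cond}
\|\Cv\|^2=o(\tr\Cv^2),\qquad\ip t{\Cv t}=O(1),\qquad\ip t{\Cv a}=o(ns).
\end{equation}
Let $\Phi$ be the standard normal distribution function.

\begin{lemma}\label{lem:llt}
Suppose that \eqref{eq:cond} holds. Then the complex measure $\Gamma[e^{\ii\ip t{\psi-a}};\,\Delta/s\in\cdot\,]$ eventually has a continuous density $p_t$, and
\[
\sup_{\R}\bigl|p_t-e^{-\ip t{\Cv t}/2}\,\Phi'\bigr|\to0 .
\]
\end{lemma}

\begin{proof}
Let $c_l$ be the positive eigenvalues of $\Cv$, and let $a_l,t_l$ be the corresponding coordinates of $a,t$. With $\omega=y/(ns)$, the Fourier transform of the measure at $y$ is
\[
\varphi_t(y)=\prod_l\frac{e^{-\ii\omega c_l}}{\sqrt{1-2\ii\omega c_l}}\exp\Bigl(-\frac{c_l(t_l+2\omega a_l)^2}{2(1-2\ii\omega c_l)}\Bigr).
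\]
By \eqref{eq:basic} and \eqref{eq:cond}, $\delta:=2\|\Cv\|/(ns)\to0$. For fixed $y$ we get
\[
\log\varphi_t(y)=-\Bigl(\omega^2\tr\Cv^2+\tfrac12\ip{t+2\omega a}{\Cv(t+2\omega a)}\Bigr)(1+O(\delta))=-\frac{y^2}2-\frac{\ip t{\Cv t}}2+o(1).
\]
For domination, use $(t_l+2\omega a_l)^2\ge2\omega^2a_l^2-t_l^2$ and the average of the two inequalities
\[
\log(1+4\omega^2c_l^2)\ge\frac{4\omega^2c_l^2}{1+\delta^2y^2},\qquad\log(1+4\omega^2c_l^2)\ge\frac{c_l^2}{\|\Cv\|^2}\log(1+\delta^2y^2).
\]
Once $\tr\Cv^2\ge8\|\Cv\|^2$, they give
\[
|\varphi_t(y)|\le\frac{e^{\ip t{\Cv t}/2}}{1+\delta^2y^2}\exp\Bigl(-\frac{y^2}{4(1+\delta^2y^2)}\Bigr).
\]
This is at most $Ce^{-y^2/8}$ for $|y|\le1/\delta$. Its integral over $|y|>1/\delta$ is at most $C\delta^{-1}e^{-1/(8\delta^2)}\to0$. The Fourier transforms therefore converge in $L^1$, and inversion finishes the proof.
\end{proof}

\begin{lemma}\label{lem:local}
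Suppose that $\xi=\sum_xt(x)$ is constant along the sequence, and that either $s^2/(vr^2)\to0$ or \eqref{eq:cond} holds. Then
\begin{equation}\label{eq:char}
\mu\bigl[e^{\ii\ip t\phi}\bigr]-e^{\ii\ip ta-\ip t{\Cv t}/2}\,\gamma^{\beta rS}\bigl[e^{\ii r\ip\xi\Omega}\bigr]\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Note that $\ip t\phi=\ip\xi m+\ip t\psi$ and $v\le r^2\le1$. If $s^2/(vr^2)\to0$, then $s/r^2\to0$, so $\mathcal D\to0$ by Theorem~\ref{thm:dec}. It follows that $|m|^2-r^2=-\Delta\to0$ in $\mu$-probability, and \eqref{eq:char} holds.

By passing to subsequences, we may now assume \eqref{eq:cond} and $vr^2\le Cs^2$. Since $\tr\Cv^2\le n\|\Cv\|$, condition \eqref{eq:cond} gives $\|\Cv\|=o(n)$. Hence $s\to0$, and $v^2\le vr^2\to0$. Let $\mathbf E$ denote expectation over $m\sim\mathcal N(b,vI_d)$, and put $Y=(r^2-|m|^2)/s$. Integrating first over the sphere on which $\psi$ lies, we obtain
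\[
\mu\bigl[e^{\ii\ip t\phi}\bigr]=e^{\ii\ip ta}\,\frac{\mathbf E[e^{\ii\ip\xi m}p_t(Y)]}{\mathbf E[p_0(Y)]}.
\]
We have $\mathbf EY^2=(2dv^2+4v|b|^2)/s^2\le4vr^2/s^2\le C$. By Lemma~\ref{lem:llt}, the denominator stays away from zero, and $p_t=e^{-\ip t{\Cv t}/2}p_0+o(1)$ uniformly. Since $v\to0$, the ratio equals $e^{\ii\ip\xi b-\ip t{\Cv t}/2}+o(1)$. Lastly, $|r\Omega-b|^2\le2vT$, and $\gamma^{\beta rS}[T]\le C$ by \eqref{eq:T}. So $\gamma^{\beta rS}[e^{\ii r\ip\xi\Omega}]=e^{\ii\ip\xi b}+o(1)$.
\end{proof}

\subsection{The response to the field, scale by scale}\label{sec:scales}

We return to the boxes $\Lambda_L$ under (I). It remains to control $a=G_zh$ uniformly in $z$, because $z$ depends on $h$.

Call $f$ a \emph{symbol of order $\theta$} if it is smooth on $\T^D\setminus\{0\}$, has the symmetry required of $\lambda$, and satisfies $|\partial^{\mathbf i}f|\le C_{\mathbf i}|k|^{-\theta-|\mathbf i|}$ for all $\mathbf i$. We have $G_z=\Op_L(f_z)$ with $f_z=1/(\lambda+z)$. For $\mathbf i\ne0$ the chain rule gives $|\partial^{\mathbf i}f_z|\le C_{\mathbf i}\lambda f_z^2|k|^{-|\mathbf i|}$. Consequently:
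\begin{itemize}
\item $f_z$ has order $\alpha$ uniformly in $z\ge0$, and order $0$ uniformly in $z\ge z_0>0$;
\item $f_z^2$ has twice these orders;
\item $z\lambda f_z=z-z^2f_z$ has order $-\alpha$ uniformly in $z\ge0$.
\end{itemize}

Fix a smooth partition of unity $(\chi_j)_{j\ge0}$ on $\T^D\setminus\{0\}$, even in each variable, such that $\chi_j$ is supported in $\{2^{-j}\le|k|\le2^{2-j}\}$ and $|\partial^{\mathbf i}\chi_j|\le C_{\mathbf i}2^{j|\mathbf i|}$. Nonzero wave vectors have $|k|\ge\pi/L$. So $\Op_L(f\chi_j)=0$ unless $2^j\le2L$.

A \emph{$j$-cube} is a translate of $\Z^D\cap[0,2^j)^D$ by a vector in $2^j\Z^D$. Let $\mathcal Q_j$ be the family of nonempty intersections of $j$-cubes with $\Lambda_L$, and pick a point $y_Q$ in each $Q\in\mathcal Q_j$. For any rectangle $Q$ put
\[
M(Q)=\max\Bigl\{\Bigl|\sum_{y\in R}h(y)\Bigr|:R\subset Q\text{ a rectangle}\Bigr\}.
\]

\begin{lemma}\label{lem:scale}
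Suppose that $f$ has order $\theta$. For all $L$, $j$, $h$ and $x\in\Lambda_L$,
\begin{align}
|\Op_L(f\chi_j)h(x)|&\le C(1+|x|)^D\,2^{j(\theta-D)}\max_{Q\in\mathcal Q_j}\frac{M(Q)}{(1+2^{-j}|y_Q|)^D},\label{eq:pt}\\
\|\Op_L(f\chi_j)h\|^2&\le C\,2^{j(2\theta-D)}\sum_{Q\in\mathcal Q_j}M(Q)^2.\label{eq:l2}
\end{align}
The constant depends on $f$ only through its symbol bounds.
\end{lemma}

\begin{proof}
We may assume $2^j\le2L$. In the periodic case, let $\tau$ range over the translations by $L\Z^D$. In the free case, let it range over the group generated by the reflections in the planes $x_i=c_L$ and $x_i=c_L+L$. The boxes $\tau\Lambda_L$ tile $\Z^D$, and $|\tau y|\ge|y|$ for $y\in\Lambda_L$. Let $\tilde h_L$ be the invariant extension of $h|_{\Lambda_L}$, and let $g^j$ have Fourier transform $f\chi_j$. The modes are invariant under the group and are eigenfunctions of convolution with $g^j$. Hence
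\begin{equation}\label{eq:images}
\Op_L(f\chi_j)h(x)=(g^j*\tilde h_L)(x)=\sum_\tau\sum_{y\in\Lambda_L}g^j(x-\tau y)h(y).
\end{equation}
For $I\subset\{1,\dots,D\}$, let $\nabla^I$ be the product of the first differences in the directions in $I$. Integration by parts in $k$ gives
\begin{equation}\label{eq:kernel}
|\nabla^Ig^j(y)|\le C\,2^{j(\theta-D-|I|)}(1+2^{-j}|y|)^{-3D}.
\end{equation}
On each $Q\in\mathcal Q_j$, sum by parts in every coordinate. For each $I$ this produces at most $2^{j|I|}$ terms. Each of them is a difference $\nabla^I$ of the kernel times a sum of $h$ over a rectangle in $Q$. Therefore
\[
|\Op_L(f\chi_j)h(x)|\le C\,2^{j(\theta-D)}\sum_QJ(x,Q)M(Q),\qquad J(x,Q):=\sum_\tau(1+2^{-j}|x-\tau y_Q|)^{-3D}.
\]
A cube of side $2^j$ meets at most $3^D$ tiles, and so contains at most $6^D$ of the points $\tau y_Q$. Thus $\sum_{\tau,Q}(1+2^{-j}|x-\tau y_Q|)^{-2D}\le C$. Together with
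\[
1+2^{-j}|y_Q|\le(1+|x|)(1+2^{-j}|x-\tau y_Q|),
\]
this gives \eqref{eq:pt}. Moreover, $\sum_QJ(x,Q)\le C$, and $\sum_{x\in\Lambda_L}J(x,Q)\le C2^{jD}$ by the tiling property. The Cauchy--Schwarz inequality now gives \eqref{eq:l2}.
\end{proof}

Let $g_z$ and $g_z^j$ have Fourier transforms $f_z$ and $f_z\chi_j$. If $z_L\to z\ge0$, then for fixed $j$ we have $g^j_{z_L}\to g^j_z$ pointwise, with the uniform decay \eqref{eq:kernel}. For such a sequence we set $\theta=0$ if $z>0$ and $\theta=\alpha$ if $z=0$. Then $f_{z_L}$ has order $\theta$ uniformly for large $L$.

\begin{lemma}\label{lem:cov}
Suppose that $z_L\to z$, where $z>0$ or $\alpha<D$. Then
\[
G_{z_L}(x,y)\to g_z(x-y)\quad\text{for all }x,y,\qquad\frac1n\sum_{k\ne0}f_{z_L}(k)\to W_1(z).
\]
\end{lemma}

\begin{proof}
Insert the partition of unity. For fixed $j$, the matrix element converges by \eqref{eq:images}, and the sum over wave vectors converges as a Riemann sum. In both cases the $j$th term is $O(2^{j(\theta-D)})$ uniformly in $L$. For the matrix element this is \eqref{eq:pt} with $h$ a unit mass at $y$. For the sum it holds because the support of $\chi_j$ contains at most $Cn2^{-jD}$ wave vectors. Since $\theta<D$, dominated convergence applies.
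\end{proof}

\section{Random fields and limiting states}\label{sec:rand}

\subsection{Fields with a finite second moment}

In this subsection $\E|h(0)|^2<\infty$. The matrices $\Op_L(f)$ annihilate constants, so we may assume $\bar h=0$ in the proofs of the next two lemmas.

\begin{lemma}\label{lem:as}
For every $\eps>0$ there is an a.s.\ finite $K=K(h)$ such that, for all symbols $f$ of order $\theta$, all $L$ and $j$, and all $x\in\Lambda_L$,
\begin{equation}\label{eq:as}
(1+|x|)^{-D}|\Op_L(f\chi_j)h(x)|+n^{-1/2}\|\Op_L(f\chi_j)h\|\le CK\,2^{j(\theta-D/2+\eps)} .
\end{equation}
\end{lemma}

\begin{proof}
A sum over a rectangle in a $j$-cube $Q$ is a signed combination of at most $2^D$ sums over rectangles anchored at a fixed corner of $Q$. Doob's $L^2$ inequality, applied once in each coordinate as in \cite{Wi}, gives $\E M(Q)^2\le C2^{jD}$.

For fixed $j$ the variables $M(Q)^2$ are i.i.d. The averages $\bar Y_N$ of nonnegative i.i.d.\ variables satisfy the maximal inequality $\P(\sup_N\bar Y_N>y)\le\E Y_1/y$. So, with probability at least $1-C2^{-2j\eps}$, the average of $M(Q)^2$ over the $j$-cubes in $[-2^jR,2^jR)^D$ is at most $2^{j(D+2\eps)}$ for every integer $R\ge1$. By the Borel--Cantelli lemma, almost surely all these averages are at most $K^22^{j(D+2\eps)}$, for all $j$ and $R$. For $2^j\le2L$ and $Q\in\mathcal Q_j$ it follows that
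\begin{equation}\label{eq:M}
M(Q)\le CK\,2^{j(D/2+\eps)}(1+2^{-j}|y_Q|)^{D/2},\qquad\sum_{Q\in\mathcal Q_j}M(Q)^2\le CK^2n\,2^{2j\eps}.
\end{equation}
Now apply Lemma~\ref{lem:scale}.
\end{proof}

\begin{lemma}\label{lem:mean}
Fix $z\ge0$, and suppose that $z>0$ or $2\alpha<D$. Almost surely, for every sequence $z_L\to z$ and every $x$,
\[
G_{z_L}h(x)\to\sum_yg_z(x-y)(h(y)-\bar h),\qquad\frac1n\|G_{z_L}h\|^2\to\sigma^2W_2(z),\qquad G_{z_L}^2h(x)=o(\sqrt n).
\]
\end{lemma}

\begin{proof}
Choose $\eps<D/2-\theta$. Then the right side of \eqref{eq:as} is summable in $j$.

By \eqref{eq:M} with $j=0$, we have $|\tilde h_L(y)|\le CK(1+|y|)^{D/2}$. Also $\tilde h_L\to h$ pointwise. So $g^j_{z_L}*\tilde h_L(x)\to g_z^j*h(x)$ for each $j$, and hence $G_{z_L}h(x)\to\sum_jg_z^j*h(x)$. Since $\sum_jg_z^j=g_z$ in $\ell^2$, this limit agrees a.s.\ with the series in the statement.

For the second limit, we first show that almost surely
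\begin{equation}\label{eq:erg}
\frac1n\sum_{x\in\Lambda_L}|e*\tilde h_L(x)|^2\to\sigma^2\sum_ye(y)^2\qquad\text{for all }e\in\ell^1(\Z^D).
\end{equation}
Suppose that $e$ is supported in $\{|y|\le R\}$. On $\Lambda_{L-2R}$ we have $e*\tilde h_L=e*h$, and the ergodic theorem applies. The remaining sites contribute at most $Cn^{-1}\sum_{\Lambda_L\setminus\Lambda_{L-4R}}|h|^2$, which tends to zero by the strong law. A translate of $\Lambda_L$ meets at most $2^D$ tiles, so $\|e*\tilde h_L\|\le2^{D/2}\|e\|_{\ell^1}\|h\|$, with norms taken on $\Lambda_L$. This extends \eqref{eq:erg} from a countable dense set to all of $\ell^1$. It also allows $e$ to be replaced by a sequence converging in $\ell^1$. Apply this to $\sum_{j\le j_0}g^j_{z_L}$, and let $j_0\to\infty$ using \eqref{eq:as} and Parseval's identity.

For the last claim, apply \eqref{eq:as} to $f_{z_L}^2$. Since $2\theta+\eps<D$, we have $\sum_{2^j\le2L}2^{j(2\theta-D/2+\eps)}=o(L^{D/2})$.
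\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We use Lemmas~\ref{lem:cov} and~\ref{lem:mean} for $z=z_*$ and for all rational $z>0$. This is allowed, since $z_*=0$ forces $W_2(0)<\infty$, that is, $2\alpha<D$.

For fixed rational $z>0$, the left side of \eqref{eq:saddle} converges a.s.\ to
\[
\frac{|\bar h|^2}{z^2}+\frac d\beta W_1(z)+\sigma^2W_2(z).
\]
By \eqref{eq:state}, this exceeds $1$ for $z<z_*$ and is less than $1$ for $z>z_*$. By monotonicity, the solution $z_L$ of \eqref{eq:saddle} tends to $z_*$. The two lemmas and \eqref{eq:saddle} now give
\begin{equation}\label{eq:par}
r\to r_*,\qquad a(x)\to u(x),\qquad G_{z_L}(x,y)\to g(x-y).
\end{equation}

Let $t$ have fixed finite support. Since $\lambda$ is bounded, $\tr\Cv^2\ge cn$, and so $ns\ge c\sqrt n$. On the other hand $\|\Cv\|\le CL^\theta=o(\sqrt n)$. Further, $\ip t{\Cv t}$ converges, and $\ip t{\Cv a}=\beta^{-1}\ip t{G_{z_L}^2h}=o(\sqrt n)$. Thus \eqref{eq:cond} holds, and Lemma~\ref{lem:local} gives \eqref{eq:char}.

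Every subsequence has a further subsequence along which $S_L\to w$ in $\overline{\R^d}$. Along it, \eqref{eq:char} and \eqref{eq:par} show that the characteristic functions of all finite marginals of $\mu_L^h$ converge to those of $\overline\nu_w$. If $r_*>0$, this uses the continuity of $w\mapsto\gamma^w$. If $r_*=0$, the last factor in \eqref{eq:char} tends to $1$. Hence $\mu_L^h$ and $\overline\nu_{S_L}$ both tend to $\overline\nu_w$ along this subsequence, which proves the claim.
\end{proof}

\subsection{Fields without a second moment}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $\sigma_L^2=n^{-1}\sum_{\Lambda_L}|h|^2$, so that $\sigma_L\to\infty$ a.s. By \eqref{eq:saddle}, $\|(A+z)^{-1}h\|^2\le n$. Therefore $z\ge\sigma_L-\sup\lambda\to\infty$. For every $R$,
\[
|S_L|/n\le R+\sigma_L\bigl(n^{-1}\#\{x\in\Lambda_L:|h(x)|>R\}\bigr)^{1/2}.
\]
It follows that $|S_L|/n=o(\sigma_L)$. So $b\to0$ and $r\to0$.

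We claim that $a(x)\to0$ for each $x$. If $\lambda\equiv1$, this follows from $a=(h-S_L/n)/(1+z)$. If $\alpha>0$, write
\[
a=z^{-1}(h-S_L/n)-z^{-2}\Op_L(z\lambda f_z)h ,
\]
and fix $0<\eps<\min(\alpha,D/2)$. By Lemma~\ref{lem:avg}, almost surely $\sigma_\ell\le K\ell^\eps\sigma_L$ for all $\ell\le L$. Each $Q\in\mathcal Q_j$ lies in a box $\Lambda_\ell$ with $\ell\le L$ and $\ell\le C(2^j+|y_Q|)$. The Cauchy--Schwarz inequality gives
\[
M(Q)\le2^{jD/2}\ell^{D/2}\sigma_\ell\le CK\,2^{j(D+\eps)}(1+2^{-j}|y_Q|)^D\sigma_L .
\]
Apply \eqref{eq:pt} with $\theta=-\alpha$ and sum over $j$. We get $\Op_L(z\lambda f_z)h(x)=O(\sigma_L)=O(z)$, and the claim follows.

On configurations of mean zero, $\beta z\Cv=I+O(1/z)$ in operator norm. So the first condition in \eqref{eq:cond} holds, and $ns\ge c\sqrt n/z$. For $t$ of fixed finite support, $\ip t{\Cv t}\to0$. Since $\|a\|\le\sqrt n$, we also have $\beta z\ip t{\Cv a}=\ip ta+O(\sqrt n/z)=o(\sqrt n)$. Lemma~\ref{lem:local} now gives $\mu_L^h[e^{\ii\ip t\phi}]\to1$.
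\end{proof}

\section{The ordered regime: scaled fields, overlaps, and metastates}\label{sec:meta}

Throughout this section (O) holds. The objects of Section~\ref{sec:fv} refer to the field $n^{-\zeta}h$, whose sum is $w_L$. Enumerate the sites so that every $\Lambda_L$ is an initial segment. Then $S_L=T_n$, where $(T_i)$ is a centered random walk in $V$ with covariance $\Sigma$.

\subsection{Approximation of the Gibbs states and overlaps}

\begin{lemma}\label{lem:ord}
Almost surely, $r\to r_*$, $\|a\|^2/n\to q_*$ and $\dBL(\mu_L,\overline\nu_{w_L})\to0$. Moreover,
\begin{equation}\label{eq:rate}
s=O(L^{(\alpha-D)/2})\to0,\qquad s^2/v=O\bigl(L^{\alpha-D}(1+|w_L|)\bigr)\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Note that (O) implies $\alpha<D$. For $\zeta=0$ the first three claims were proved in Section~\ref{sec:rand}. Let $\zeta>0$. By \eqref{eq:as}, uniformly in $z>0$,
\[
n^{-\zeta}\bigl(|G_zh(x)|+n^{-1/2}\|G_zh\|\bigr)\le C_xK\,L^{-\zeta D}\sum_{2^j\le2L}2^{j(\alpha-D/2+\eps)} .
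\]
For small $\eps$ this tends to zero, because $\zeta D>\max(0,\alpha-D/2)$. So for fixed $z>0$ the left side of \eqref{eq:saddle} tends to $dW_1(z)/\beta<1$. Hence $z_L\to0$ and $\|a\|^2/n\to0$. By Lemma~\ref{lem:cov}, \eqref{eq:par} holds with $u=0$.

For all $\zeta\ge0$, the bounds in \eqref{eq:rate} now follow from \eqref{eq:basic} and $\|G_z\|\le CL^\alpha$. They tend to zero because $|w_L|=O(n^{1/2-\zeta}\sqrt{\log\log n})$ by the law of the iterated logarithm. Thus Lemma~\ref{lem:local} gives \eqref{eq:char}. The last paragraph of the proof of Theorem~\ref{thm:main}(a) then applies with $w_L$ in place of $S_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TV}]
Part (a) follows from Theorem~\ref{thm:dec} and Lemma~\ref{lem:ord}.

For (c), the overlap equals $\ip m{m'}+n^{-1}\ip\psi{\psi'}$. Under $\Gamma\otimes\Gamma$ the second term has mean $\|a\|^2/n\to q_*$ and variance $s^2/2\to0$. Also $|m|^2=r^2-\Delta\to r_*^2$ in probability. Since $r\to r_*>0$, we have $\dBL(\gamma^{\beta rw_L},\gamma^{\beta r_*w_L})\to0$. So (c) follows from (a).

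The upper bound in (b) follows from (a) and the law of the iterated logarithm. For the lower bound, the same law provides a subsequence along which $|S_L|\asymp\sqrt{n\log\log n}$. By \eqref{eq:basic}, along it $s\asymp n^{-1/2}$ and $\delta:=s^2/(vr^2)\asymp|S_L|/n$. In particular $s=o(\delta)$ and $\delta\to0$. By Lemma~\ref{lem:llt} with $t=0$, the law of $\Delta/s$ under $\Gamma$ converges to that of a standard normal variable $Y$. Now \eqref{eq:F1} shows that $(F-1)/\delta\to-Y^2/8$ in law and that $(Z-1)/\delta$ is bounded. Since $\mathcal D_L=\|F-Z\|_1/(2Z)$, Fatou's lemma gives
\[
\liminf\mathcal D_L/\delta\ge\tfrac12\inf_{y\in\R}\E|Y^2/8-y|>0
\]
along the subsequence.
\end{proof}

\subsection{Empirical measures of the total field}

Put $\pi_N=N^{-1}\sum_{L\le N}\delta_{w_L}$ and $\pi_\infty=\int_0^1\delta_{X_t}dt$. These are random elements of the compact space $\mathcal M_1(\overline{\R^d})$. For $\zeta<\frac12$ let $\varrho=Dd_0(\frac12-\zeta)>0$. Lemma~\ref{lem:rw} then gives
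\begin{equation}\label{eq:small}
\P(|w_L|\le R)\le C_RL^{-\varrho}.
\end{equation}

\begin{lemma}\label{lem:emp}
Let $U$ be a measurable function of $h$ with values in a Polish space. Then $(U,w_N,\pi_N)\to(U,X_1,\pi_\infty)$ in law. Almost surely, $\clust(\pi_N)=\mathcal M_1(E)$ and $\clust(w_L)\supset E$.
\end{lemma}

\begin{proof}
If $\zeta>\frac12$, then $w_L\to0$ a.s.\ and everything follows. Let $\zeta\le\frac12$.

By Donsker's theorem, the path $t\mapsto N^{-D/2}S_{\lceil Nt\rceil}$ converges in law to $t\mapsto B_{t^D}$. Setting finitely many fields to zero changes the path by $o(1)$ uniformly. So the path is asymptotically independent of every function of finitely many fields. Such functions are dense in $L^1(\P)$, and hence the convergence holds jointly with $U$, with $B$ independent of $U$. Take a Skorokhod representation in which the paths converge uniformly. Then $w_{\lceil Nt\rceil}\to X_t$ whenever $B_{t^D}\ne0$. Almost surely this holds for $t=1$ and for almost every $t$. Since $\pi_N=\int_0^1\delta_{w_{\lceil Nt\rceil}}dt$, the first claim follows.

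The law of $X_1$ has support $E$. We check that the law of $\pi_\infty$ has support $\mathcal M_1(E)$. It suffices to consider a finite combination $\eta=\sum_ip_i\delta_{e_i}$, with $e_i=\infty\Omega_i\in V_\infty$ if $\zeta<\frac12$, and with $e_i\in V$ if $\zeta=\frac12$. Split $[0,1]$ into intervals of lengths $p_i$, and remove small neighborhoods of their endpoints. Choose a continuous $f:[0,1]\to V$ with $f(0)=0$ such that, on what remains of the $i$th interval, $f(t^D)=\Omega_i$ in the first case and $f(t^D)=t^{D/2}e_i$ in the second. If $B$ is uniformly close to $f$, then $\pi_\infty$ is close to $\eta$. This event has positive probability, because Wiener measure on $V$-valued paths from $0$ has full support.

Let $\mathcal U$ be a closed neighborhood of a point of $\mathcal M_1(E)$. By compactness and the convergence in law,
\[
\P(\clust(\pi_N)\cap\mathcal U\ne\emptyset)\ge\P(\pi_N\in\mathcal U\text{ infinitely often})\ge\liminf_N\P(\pi_N\in\mathcal U)>0 .
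\]
A finite permutation of the fields changes only finitely many $w_L$, so it does not change the cluster set. By the Hewitt--Savage law, the probability on the left equals one. Using a countable base and the closedness of cluster sets, we get $\clust(\pi_N)\supset\mathcal M_1(E)$ a.s. The same argument gives $\clust(w_L)\supset E$.

For $\zeta=\frac12$ the inclusion $\clust(\pi_N)\subset\mathcal M_1(E)$ holds because $w_L\in V$. For $\zeta<\frac12$, \eqref{eq:small} gives $\sum_i\E\,\pi_{2^i}(|w|\le R)<\infty$. Also $\pi_N\le2\pi_{2^i}$ for $2^{i-1}<N\le2^i$. So $\pi_N(|w|\le R)\to0$ a.s.\ for every $R$, and every cluster point is carried by $V_\infty$.
\end{proof}

\subsection{Finite cluster points of the total field}

\begin{lemma}\label{lem:rec}
Suppose that $\zeta<\frac12$. Then $\clust(w_L)\cap\R^d=P$ almost surely.
\end{lemma}

\begin{proof}
Suppose first that \eqref{eq:rec} fails, so that $\varrho>1$ or $d_0\ge3$. If $\varrho>1$, then $|w_L|\to\infty$ by \eqref{eq:small} and the Borel--Cantelli lemma. If $d_0\ge3$, we use a theorem of Kesten \cite{Ke}: a genuinely $d_0$-dimensional random walk with $d_0\ge3$ satisfies $i^{-\zeta}|T_i|\to\infty$ a.s.\ for every $\zeta<\frac12$.

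Now suppose that \eqref{eq:rec} holds, so that $\varrho\le1$ and $d_0\le2$. The set $P$ is closed and a.s.\ contains every $w_L$. It remains to show that all its points are cluster points.

Let $\zeta=0$ and $D=1$. A centered walk with finite variance in dimension at most two is recurrent, and its cluster set is a.s.\ the closed subgroup generated by the support of a step \cite[Section 5.4]{Du}. This subgroup contains $P$, as required.

In the other cases, let $I\subset V$ be an open ball that meets $P$, and put $\mathcal A_L=\{w_L\in I\}$ and $Z_N=\sum_{L\le N}L^{\varrho-1}\one_{\mathcal A_L}$. We claim that
\begin{equation}\label{eq:first}
\E Z_N\ge c\log N\qquad\text{for large }N.
\end{equation}
If $\zeta>0$, this holds because $\P(\mathcal A_L)\ge cL^{-\varrho}$ for large $L$, by Lemma~\ref{lem:rw}. The only case left is $\zeta=0$, $D=2$, $d_0=1$, where $\varrho=1$. The lattice and non-lattice local limit theorems \cite[Section 3.5]{Du} give $\P(T_i\in I)\ge ci^{-1/2}$ for all large $i$ such that $ih_0+\mathcal H$ meets $I$. The set of $L$ for which $L^2h_0+\mathcal H$ meets $I$ is nonempty, and we check that it has positive density. This is clear if $\mathcal H=V$. If $\mathcal H=h_1\Z$, it follows from periodicity when $h_0/h_1$ is rational, and from Weyl's equidistribution of $L^2h_0/h_1$ modulo one otherwise. This proves \eqref{eq:first}.

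For $L<L'$ we have $L'^D-L^D\ge L'^{D-1}(L'-L)$. Independence of the increments, Lemma~\ref{lem:rw} and $d_0\le2$ give
\[
\P(\mathcal A_L\cap\mathcal A_{L'})\le CL^{-\varrho}\biggl(\frac{L'^{\zeta D}}{\sqrt{L'^D-L^D}}\biggr)^{d_0}\le C(LL')^{-\varrho}\frac{L'}{L'-L}.
\]
Therefore
\[
\E Z_N^2\le C\sum_{L\le N}L^{\varrho-2}+C\sum_{L<L'\le N}\frac1{L(L'-L)}\le C\log^2N .
\]
By the Paley--Zygmund inequality, $Z_N\to\infty$ with positive probability. So $\mathcal A_L$ occurs infinitely often with positive probability, and then with probability one by the Hewitt--Savage law. Let $I$ run through a countable base to conclude.
\end{proof}

\subsection{Construction of the metastates}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
The state $\overline\nu_w$ depends on $h$ only through $u$, and it is jointly continuous in $(u,w)$. Hence $\int\eta(dw)\,\delta_{\overline\nu_w}$ is jointly continuous in $(u,\eta)$. By Lemma~\ref{lem:ord} and Ces\`aro averaging, almost surely
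\[
\dBL(\mu_L,\overline\nu_{w_L})\to0,\qquad\dBL\Bigl(\overline\kappa_N,\int\pi_N(dw)\,\delta_{\overline\nu_w}\Bigr)\to0 .
\]
Parts (b) and (c) follow from Lemma~\ref{lem:emp} with $U=(h,u)$. A continuous map on a compact space sends the cluster set of a sequence onto the cluster set of its image. Part (d) therefore follows from Lemma~\ref{lem:emp}. For (a) we need $\clust(w_L)=E\cup P$. For $\zeta<\frac12$ this follows from Lemmas~\ref{lem:emp} and~\ref{lem:rec} together with $w_L\in V$. For $\zeta=\frac12$ it follows from Lemma~\ref{lem:emp} and $w_L\in V$, and for $\zeta>\frac12$ from $w_L\to0$.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:main}]
Under \eqref{eq:criterion}, Theorem~\ref{thm:meta}(a) gives cluster points $\nu_\Omega$ and $\nu_{-\Omega}$, which differ because $r_*>0$. If \eqref{eq:criterion} fails, there are three cases. If the second moment is infinite, part (b) applies. If it is finite and $\bar h\ne0$, then $S_L$ converges in $\overline{\R^d}$ by the strong law, and part (a) applies. Otherwise $r_*=0$, so $\overline\nu_w$ does not depend on $w$, and part (a) applies again.
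\end{proof}

\appendix

\section{A density bound for Gaussian quadratic forms}

\begin{lemma}\label{lem:ehr}
The density of $\Delta$ under $\Gamma$ is at most $Cs/y^2$ at every $y\ge2s$, with a universal constant $C$.
\end{lemma}

\begin{proof}
Ehrhard's inequality \cite{Eh} states that, for a Gaussian measure $\Gamma$, convex sets $K_0,K_1$ and $0\le p\le1$,
\[
\Phi^{-1}\bigl(\Gamma((1-p)K_0+pK_1)\bigr)\ge(1-p)\Phi^{-1}(\Gamma(K_0))+p\,\Phi^{-1}(\Gamma(K_1)).
\]
Since $\Delta$ is a convex function of $\psi$, the function $\vartheta(y)=\Phi^{-1}(\Gamma(\Delta\le y))$ is concave. It vanishes at the median $y_0$, and $y_0\le s$ because $\Delta$ is centered with variance $s^2$. For $y\ge2s$ we get $\vartheta(y)\ge0$ and $\vartheta'(y)\le\vartheta(y)/(y-y_0)\le2\vartheta(y)/y$. The density at $y$ is therefore
\[
\Phi'(\vartheta)\vartheta'\le\frac2y\,\vartheta\,\Phi'(\vartheta)\le\frac Cy\,(1-\Phi(\vartheta))^{1/2}=\frac Cy\,\Gamma(\Delta>y)^{1/2}\le\frac{Cs}{y^2}.\qedhere
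\]
\end{proof}

\section{Averages without moments}

\begin{lemma}\label{lem:avg}
Let $Y_1,Y_2,\dots$ be nonnegative and i.i.d., and let $\bar Y_i$ be the average of the first $i$ of them. For every $\eps>0$ there is an a.s.\ finite $K$ such that $\bar Y_i\le Ki^\eps\bar Y_N$ for all $i\le N$.
\end{lemma}

\begin{proof}
Fix a large $i$ and put $y=i^{-\eps/4}$. Cut the sequence into blocks of length $i$. Call a block heavy if its sum is at least that of the first block. Given the first block, the later ones are heavy independently with some probability $U$, and $\P(U\le y)\le y$.

Consider the event that fewer than $y^4M$ of the first $M$ blocks are heavy. Since the first block is heavy, this requires $M>y^{-4}$. On $\{U>y\}$ its conditional probability is at most $e^{-My^2/2}$, by Hoeffding's inequality. So the probability that it occurs for some $M$ is at most $y+\sum_{M>y^{-4}}e^{-My^2/2}\le Cy$. If it occurs for no $M$, then $\bar Y_N\ge\frac12i^{-\eps}\bar Y_i$ for all $N\ge i$.

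The Borel--Cantelli lemma gives the claim for all large powers of two $i$. The other values of $i$ follow because $i\bar Y_i$ is nondecreasing.
\end{proof}

\section{Small-ball probabilities of the random walk}

The following estimates are standard. We include the proof to show that two moments suffice.

\begin{lemma}\label{lem:rw}
Let $(T_i)$ be a centered random walk in $\R^{d_0}$ with finite invertible covariance $\Sigma$. For $R\ge1$,
\[
\sup_w\P(|T_i-w|\le R)\le C(R/\sqrt i)^{d_0}.
\]
If $0<\zeta<\frac12$ and $I$ is an open ball, then $\P(i^{-\zeta}T_i\in I)\ge c\,i^{-d_0(1/2-\zeta)}$ for all large $i$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the characteristic function of a step, so that $|\varphi(\xi)|\le e^{-c|\xi|^2}$ near zero. Let $f$ be a Schwartz function whose Fourier transform $\mathcal Ff$ has compact support. Then
\[
\E f\Bigl(\frac{T_i-w}R\Bigr)=\Bigl(\frac R{2\pi\sqrt i}\Bigr)^{d_0}\int\mathcal Ff\Bigl(\frac{R\xi}{\sqrt i}\Bigr)\,e^{-\ii\ip\xi w/\sqrt i}\,\varphi\Bigl(\frac\xi{\sqrt i}\Bigr)^id\xi .
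\]
For $R\ge R_0(f)$ the integrand is bounded by $Ce^{-c|\xi|^2}$. Taking $f$ above the indicator of the unit ball gives the upper bound for $R\ge R_0$, and then for $R\ge1$ by monotonicity.

For the lower bound, let $I$ have center $y_0$ and radius $\delta$. Let $f_0\not\equiv0$ be a real Schwartz function with $|f_0|\le1$ and $\mathcal Ff_0$ of compact support. Put
\[
f(y)=\bigl(1-|y-y_0|^2/\delta^2\bigr)f_0(M(y-y_0))^2 .
\]
Then $f\le\one_I$, and $\int f>0$ if $M$ is large. Take $w=0$ and $R=i^\zeta$. By dominated convergence, the integral in the Fourier formula tends to $(\int f)\int e^{-\ip\xi{\Sigma\xi}/2}d\xi>0$.
\end{proof}

\end{document}
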